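\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathcal E}
\newcommand{\dd}{\,\mathrm{d}}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{A Short Proof of the Zaporozhets--Tarasov Inequality\\
for Planar Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof that two independent uniform points of a
planar convex body are, on average, strictly closer to each other than two
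independent uniform points of its boundary. One sixth of the perimeter
separates the two means. For the interior, this follows by completing a
square. For the boundary, the new ingredient is an integration by parts along
a boundary arc, after which the required sign can be read off from the
addition formula for the sine. The proof needs no moment estimates, case
analysis, approximation, or computer calculations.
\end{abstract}

\begin{center}
\begin{minipage}{0.88\textwidth}\small
\noindent\textbf{Keywords:} convex body, mean distance, perimeter,
tangent angle, Gini mean difference.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

The Zaporozhets--Tarasov inequality says that the mean distance between two
random points of a planar convex body grows when area is replaced by boundary
length as the sampling measure. The two means are nearly equal for thin
rectangles, so a proof cannot afford to lose any constant factor.

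D.~N.~Zaporozhets and A.~S.~Tarasov conjectured the inequality in 2019;
see~\cite{Tokmachev2022,Lotnikov2025}. A.~S.~Lotnikov~\cite{Lotnikov2025}
treated centrally symmetric bodies, and A.~S.~Tokmachev~\cite{Tokmachev2026}
treated bodies whose centroid is also the centroid of the boundary.

The general case was settled independently by E.~Shen~\cite{Shen1} and
M.~Kukushkin~\cite{Kukushkin}. Both encode each projection of the body by two
monotone densities, decompose these into uniform densities by Khinchin's
theorem, and then estimate moments. Kukushkin's estimate rests on a computer
check of $6492$ Bernstein coefficients. Shen's is done by hand and combines
inequalities for the first three moments with three identities for the Gini
mean difference.

A second route, suggested by A.~Gusakova and D.~N.~Zaporozhets
(see~\cite{Tokmachev2026}), passes through the perimeter $P$. Bonnet,
Gusakova, Th\"ale, and Zaporozhets~\cite{BGTZ} showed that the interior mean is
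less than $P/6$, and recently Shen~\cite{Shen2} showed that the boundary mean
is greater than $P/6$. He cuts the boundary into two arcs and expresses the
contribution of an arc through the median of three random tangent angles. Most
of his proof consists of a comparison of this median with a single angle,
interval by interval, and of an analysis of the equality case.

Here we follow the second route and prove both bounds from scratch. From
Shen~\cite{Shen2} we take the splitting into two arcs, the idea of fixing two
boundary points before integrating over directions, and the use of the
monotone motion of the arc. What is new is the factorization
\eqref{eq:arc} and the resulting proof of positivity on rectangles. Together
they replace the whole comparison of medians by a few lines. For the interior
bound we complete a square, as in~\cite[Section~4]{Kukushkin}, and use a
reflection. This already gives a strict inequality, so the equality analysis
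on the boundary is not needed either.

\subsection{Notations and conventions}

The words \emph{increasing} and \emph{decreasing} are used in the non-strict
sense. If $X$ is a random point, then $X_1,X_2$ are independent points with the
same law. The following symbols keep their meaning throughout.
\begin{center}
\small
\begin{tabular}{@{}lp{108mm}@{}}
\toprule
notation & meaning\\
\midrule
$K$, $P$ & a planar convex body and its perimeter\\
$n_t$ & the unit vector $(-\sin t,\cos t)$\\
$J_t$, $|J_t|$ & the interval $\{\langle y,n_t\rangle:y\in K\}$ and its length\\
$\Ex_t(X)$ & the excess of $X$ in the direction $n_t$
(Definition~\ref{def:excess})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}

Section~\ref{sec:statement} states the theorem. Section~\ref{sec:reduction}
writes a mean distance as an integral of one-dimensional quantities, and
Section~\ref{sec:comparison} estimates them for the interior and for the
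boundary. Section~\ref{sec:completion} puts the estimates together, and
Section~\ref{sec:conclusion} discusses the scope of the method.

\section{Statement of the result}\label{sec:statement}

Let $K\subset\R^2$ be a convex body, that is, a compact convex set with
interior points. The random point $I$ is distributed according to normalized
area on $K$, and $B$ according to normalized arc length on $\partial K$.

\begin{theorem}[Zaporozhets--Tarasov inequality]\label{thm:main}
Every planar convex body $K$ satisfies
\[
  \E|I_1-I_2|<\frac P6\leq\E|B_1-B_2|.
\]
\end{theorem}

\begin{remark}[sharpness]
For the rectangles $[0,1]\times[0,\delta]$, all three quantities tend to $1/3$
as $\delta\downarrow0$; see~\cite[Remark~1]{Kukushkin}.
\end{remark}

\subsection*{Idea of the proof}

We compare the projections of $I$ and $B$ with the uniform distribution on the
projection of $K$. The projection of $I$ has a concave density, and this makes
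it less spread out than the uniform one. The projection of $B$ is at least as
spread out as the uniform one after averaging over directions. To see this, we
bound the average difference from below by a superposition of integrals
\[
  \iint\rho(u,v)\sin(u+v)\dd u\dd v
\]
over rectangles in $[-\pi/2,\pi/2]^2$ centred at the origin, where $\rho$
increases in each variable. Each of these integrals is nonnegative because
$\sin(u+v)=\sin u\cos v+\cos u\sin v$.

\section{Geometric reduction to projections}\label{sec:reduction}

\begin{definition}[excess over the uniform distribution]\label{def:excess}
Let $X$ be a random point of $K$, and let $F$ be the distribution function of
$\langle X,n_t\rangle$. The \emph{excess} of $X$ in the direction $n_t$ is
\[
  \Ex_t(X)=\int_{J_t}\Bigl(F(x)\bigl(1-F(x)\bigr)-\frac16\Bigr)\dd x .
\]
\end{definition}

The excess vanishes if the projection is uniform on $J_t$, since
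$\int_0^1x(1-x)\dd x=1/6$. Up to sign and scale, it is the deficit
of~\cite{Kukushkin}.

\begin{proposition}[reduction to projections]\label{prop:reduction}
For any random point $X$ of $K$ we have $\Ex_{t+\pi}(X)=\Ex_t(X)$ and
\begin{equation}\label{eq:reduction}
  \E|X_1-X_2|=\frac P6+\int_0^\pi\Ex_t(X)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
The distance between two real numbers is the measure of the set of those $x$
for which exactly one of the two numbers is at most $x$. For the projections of
$X_1$ and $X_2$, this event has probability $2F(x)(1-F(x))$. Hence
\[
  \frac12\,\E|\langle X_1-X_2,n_t\rangle|
  =\int_{J_t}F(1-F)\dd x=\frac{|J_t|}6+\Ex_t(X).
\]
This shows that the excess is $\pi$-periodic in $t$. Now integrate over
$[0,\pi]$, using $|y|=\frac12\int_0^\pi|\langle y,n_t\rangle|\dd t$ for
$y\in\R^2$ and Cauchy's formula $\int_0^\pi|J_t|\dd t=P$.
\end{proof}

\section{Comparison with the uniform distribution}\label{sec:comparison}

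\begin{lemma}[interior lemma]\label{lem:interior}
$\Ex_t(I)<0$ for all but countably many $t$.
\end{lemma}

\begin{proof}
Rescale $J_t$ to $[0,1]$. The density $f$ of the rescaled projection of $I$ is
proportional to the length of the chord of $K$ orthogonal to $n_t$, so it is
concave. Let $F$ be its distribution function. From
\[
  F(1-F)-x(1-x)=(1-2x)(F-x)-(F-x)^2
\]
we obtain, pairing $x$ with $1-x$ in the first term,
\[
  \frac{\Ex_t(I)}{|J_t|}
  =\int_0^{1/2}(1-2x)\,g(x)\dd x-\int_0^1\bigl(F(x)-x\bigr)^2\dd x,
\]
where $g(x)=F(x)-F(1-x)+1-2x$. The derivative $g'(x)=f(x)+f(1-x)-2$ is concave
and symmetric about $1/2$, so it increases on $(0,1/2)$. Thus $g$ is convex on
$[0,1/2]$. As $g(0)=g(1/2)=0$, we have $g\leq0$ there.

It follows that $\Ex_t(I)<0$ unless $F(x)\equiv x$. In that case the chord
length is constant, so $\partial K$ contains a segment orthogonal to $n_t$.
A curve of finite length contains segments of at most countably many
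directions.
\end{proof}

\begin{lemma}[boundary lemma]\label{lem:boundary}
$\displaystyle\int_0^\pi\Ex_t(B)\dd t\geq0$.
\end{lemma}

\begin{proof}
Let $\gamma\colon\R\to\partial K$ be the $P$-periodic counterclockwise
parametrization by arc length. By convexity, there is an increasing function
$\alpha\colon\R\to\R$, the tangent angle, such that
$\alpha(s+P)=\alpha(s)+2\pi$ and $\gamma'(s)=(\cos\alpha(s),\sin\alpha(s))$ for
almost every $s$.

\step{Step 1: splitting the boundary into two arcs.}
Consider the interval
\[
  \Gamma_t=\{s\in\R:\ t\leq\alpha(s)<t+\pi\}
\]
and denote its length by $\ell_t$. The adjacent intervals $\Gamma_t$ and
$\Gamma_{t+\pi}$ make up one period of $\gamma$. The projection
$x_t(s)=\langle\gamma(s),n_t\rangle$ has derivative $\sin(\alpha(s)-t)$ almost
everywhere, so it increases on $\Gamma_t$ and decreases on $\Gamma_{t+\pi}$.
Hence on $\Gamma_t$ it runs from one end of $J_t$ to the other; in particular,
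$\ell_t>0$.

Let $A_t$ be a uniform point of the arc $\gamma(\Gamma_t)$. The law of $B$ is
the mixture of the laws of $A_t$ and $A_{t+\pi}$ with weights $\ell_t/P$ and
$\ell_{t+\pi}/P$. Since $F(1-F)$ is concave in $F$ and $\Ex_t=\Ex_{t+\pi}$,
\[
  P\,\Ex_t(B)\geq\ell_t\,\Ex_t(A_t)+\ell_{t+\pi}\,\Ex_{t+\pi}(A_{t+\pi}).
\]
It is therefore enough to show that
\begin{equation}\label{eq:goal}
  \int_0^{2\pi}\ell_t\,\Ex_t(A_t)\dd t\geq0 .
\end{equation}

\step{Step 2: the excess of one arc.}
An angle $\varphi\in[t,t+\pi]$ cuts $\Gamma_t$ into two consecutive intervals,
of lengths
\[
  a=\bigl|\{s:t\leq\alpha(s)<\varphi\}\bigr|,\qquad
  b=\bigl|\{s:\varphi\leq\alpha(s)<t+\pi\}\bigr|,
\]
so that $a+b=\ell_t$. We claim that
\begin{equation}\label{eq:arc}
  6\,\ell_t\,\Ex_t(A_t)
  =\int_t^{t+\pi}ab\,\rho\,\cos(\varphi-t)\dd\varphi,
  \qquad\text{where}\quad \rho=\frac{b-a}{b+a}.
\end{equation}
Let $z=z(s)\in[0,1]$ be the fraction of $\Gamma_t$ that precedes $s$. Whenever
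$x_t'(s)>0$, the distribution function of $\langle A_t,n_t\rangle$ takes the
value $z$ at $x_t(s)$. The substitution $x=x_t(s)$ thus gives
\[
  \Ex_t(A_t)=\int_{\Gamma_t}\Bigl(z(1-z)-\frac16\Bigr)\sin(\alpha(s)-t)\dd s .
\]
To integrate by parts, write
$\sin(\alpha(s)-t)=\int_t^{\alpha(s)}\cos(\varphi-t)\dd\varphi$ and apply
Fubini's theorem. For fixed $\varphi$, the variable $z$ runs from $a/\ell_t$ to
$1$, so the coefficient of $\cos(\varphi-t)$ is
\[
  \ell_t\int_{a/\ell_t}^1\Bigl(z(1-z)-\frac16\Bigr)\dd z
  =\frac{\ell_t}6\,z(1-z)(1-2z)\Big|_{z=a/\ell_t}
  =\frac{ab\,\rho}{6\,\ell_t}.
\]
This proves \eqref{eq:arc}.

\step{Step 3: decomposition into rectangles.}
The factor $ab$ in \eqref{eq:arc} is the area of the set of pairs
$(s_1,s_2)\in\R^2$ such that
\begin{equation}\label{eq:region}
  t\leq\alpha(s_1)<\varphi\leq\alpha(s_2)<t+\pi .
\end{equation}
Hence six times the integral in \eqref{eq:goal} is the integral of the bounded
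function $\rho\cos(\varphi-t)$ over all $(t,\varphi,s_1,s_2)$ satisfying
\eqref{eq:region} and $0\leq t<2\pi$. Both this function and condition
\eqref{eq:region} are invariant under translation by $(2\pi,2\pi,P,P)$. We may
therefore replace the restriction $0\leq t<2\pi$ by $0\leq s_1<P$.

Now fix $s_1,s_2$ and put $\alpha_i=\alpha(s_i)$. Condition \eqref{eq:region}
says that $(t,\varphi)$ lies in the rectangle
\[
  R=(\alpha_2-\pi,\alpha_1]\times(\alpha_1,\alpha_2],
\]
which is empty unless $0<\alpha_2-\alpha_1<\pi$. It remains to check that
$\rho\cos(\varphi-t)$ has a nonnegative integral over $R$.

\step{Step 4: the sign on one rectangle.}
Set $m=(\alpha_1+\alpha_2)/2$ and pass to the coordinates
\[
  u=t-m+\frac\pi2,\qquad v=m-\varphi .
\]
On $R$, each of them ranges over an interval centred at $0$ and contained in
$[-\pi/2,\pi/2]$, and
\[
  \cos(\varphi-t)=\sin(u+v)=\sin u\cos v+\cos u\sin v .
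\]
If $t$ increases or $\varphi$ decreases, then $a$ decreases and $b$ increases.
So $\rho$, viewed as a function of $(u,v)$, increases in each variable.
Pairing $u$ with $-u$ gives $\int\rho\sin u\dd u\geq0$ for every $v$, and in
the same way $\int\rho\sin v\dd v\geq0$ for every $u$. As both cosines are
nonnegative,
\[
  \iint_R\rho\cos(\varphi-t)\dd t\dd\varphi
  =\int\cos v\Bigl(\int\rho\sin u\dd u\Bigr)\dd v
  +\int\cos u\Bigl(\int\rho\sin v\dd v\Bigr)\dd u\geq0 .
\]
This proves \eqref{eq:goal} and the lemma.
\end{proof}

\begin{remark}[role of the averaging]
Step~4 is an instance of Chebyshev's principle that increasing functions are
nonnegatively correlated, and it uses the integration over $t$ in an essential
way. In a single direction the excess of $B$ can be negative. For the triangle
with vertices $(0,0)$, $(1/2,h)$, $(1,h)$, the law of the first coordinate of
$B$ tends, as $h\to\infty$, to the equal mixture of the uniform laws on
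$[0,1/2]$ and $[0,1]$. The excess then tends to $7/48-1/6<0$.
\end{remark}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integral in \eqref{eq:reduction} is negative for $X=I$ by
Lemma~\ref{lem:interior} and nonnegative for $X=B$ by
Lemma~\ref{lem:boundary}. Hence $\E|I_1-I_2|<P/6\leq\E|B_1-B_2|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each of the two lemmas rests on one consequence of convexity: chord lengths
are concave, and the tangent angle is monotone. No relation between the
interior and boundary measures is required, which is why no moment estimates
appear.

The longer proofs give some further information. The arguments
of~\cite{Shen1,Kukushkin} compare the two measures direction by direction, and
\cite{Shen2} shows that the second inequality in Theorem~\ref{thm:main} is
strict as well.

In dimensions $d\geq3$ the Zaporozhets--Tarasov inequality
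fails~\cite{Lotnikov2026,Shen1}. In the plane one can ask for the same
comparison of the $p$-th moments of the distance. It holds for $p=2$
by~\cite{Shen1}, and for all $p\geq1$ if $K$ is centrally
symmetric~\cite{Lotnikov2025}. We do not know whether it holds for all $K$ and
all $p\geq1$.

\end{document}
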